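# The Arthur–Nimue–Merlin degrees contain a reversed copy of themselves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abou Samra and Madore embedded the Turing degrees, with their order reversed, into the lattice $\mathcal D$ of Arthur–Nimue–Merlin degrees. We embed all of $\mathcal D$, with its order reversed, into its own basic degrees, and we determine exactly which partial orders embed in $\mathcal D$. We also extend their particular embedding to the enumeration degrees. Finally, we show that the extension they proposed to partial functions is not injective, answering one of their questions.

## 1. Introduction

Let $\mathcal D$ be the lattice of Arthur–Nimue–Merlin (T3) degrees. Kihara [K] showed that it is the lattice of Lawvere–Tierney topologies on the effective topos. Definitions are recalled in Section 2. An *order-reversing embedding* is a map $\Psi$ with $x\le y\iff\Psi(y)\le\Psi(x)$.

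### Previous results

For $A\subseteq\mathbb N$ and $i\in\{0,1\}$, put
$$H_i^A=\{e:\varphi_e^A(0){\downarrow}=i\}.$$
The *co-Turing degree* $\operatorname{coT}(A)$ is the degree of the basic oracle $\{H_0^A,H_1^A\}$.

The main theorem of Abou Samra and Madore [AM, Theorem 5.8] is that $\operatorname{coT}$ is an order-reversing embedding of the Turing degrees into the basic degrees. This is also the main theorem of their November 2026 version [AM′], and I know of no stronger result of this kind for $\mathcal D$. They further show that $\operatorname{coT}(A)$ computes no noncomputable set when $A$ is noncomputable [AM, Theorem 6.4]. They ask whether its natural extensions $\operatorname{coT}_1$ and $\operatorname{coT}_2$, to partial functions (T1) and partial multifunctions (T2), are embeddings [AM, Question 8.2].

Basic degrees were introduced by Lee and van Oosten [LvO], who also suggested comparing $\mathcal D$ with the Medvedev lattice. Kihara and Ng [KN] relate basic degrees to the Katětov and Rudin–Keisler orders.

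### New results

The first theorem replaces the Turing degrees by the whole lattice.

**Theorem A.**

1. There is an order-reversing embedding $\Psi$ of $\mathcal D$ into the basic degrees. It can be chosen so that $\Psi(f\wedge g)=\Psi(f)\vee\Psi(g)$.
2. For any Turing degrees $\mathbf b<\mathbf a$, there is an order-reversing embedding of $\mathcal D$ into the basic degrees of the interval $[\operatorname{coT}(\mathbf a),\operatorname{coT}(\mathbf b)]$.
3. A partial order embeds in $\mathcal D$ if and only if it embeds in $(\mathcal P(\mathbb R),\subseteq)$.

In particular, the T1 and T2 degrees embed in reverse. I do not claim that the embeddings in Theorem A restrict to $\operatorname{coT}$. The next theorem extends that map itself.

**Theorem B.** The map $\operatorname{coT}$ extends to an order-reversing embedding of the enumeration degrees into the basic degrees. The Muchnik lattice also has an order-reversing embedding into the basic degrees.

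The idea behind both theorems is to let Nimue choose the decoding oracle secretly, and afresh in each round. For $\mathcal A\subseteq2^{\mathbb N}$, define the basic oracle
$$\mathsf C(\mathcal A)=\{H_i^A:A\in\mathcal A,\ i\in\{0,1\}\}.$$
Thus $\mathsf C(\{A\})=\operatorname{coT}(A)$. Let $\boldsymbol\omega$ be the omniscient degree.

**Theorem C.** Let $\mathcal A\subseteq2^{\mathbb N}$ be arbitrary, and let $B\subseteq\mathbb N$.

1. If $B$ computes a member of $\mathcal A$, then $B\vee\mathsf C(\mathcal A)=\boldsymbol\omega$.
2. Otherwise, every partial function reducible to $B\vee\mathsf C(\mathcal A)$ has a partial $B$-computable extension. In particular, $B\vee\mathsf C(\mathcal A)<\boldsymbol\omega$.

For example, taking $\mathcal A$ to be all noncomputable sets gives a single basic degree that bounds every $\operatorname{coT}(\mathbf a)$ with $\mathbf a>\mathbf0$, yet computes no noncomputable set.

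The last theorem answers both parts of [AM, Question 8.2] negatively.

**Theorem D.** For every partial function $g$ of nonzero degree, there is a partial function $f<g$ with $\operatorname{coT}_1(f)=\operatorname{coT}_1(g)$. Hence neither $\operatorname{coT}_1$ nor its extension $\operatorname{coT}_2$ is injective.

### Sources of the ideas

Playing two Nimue strategies against each other is the idea of [AM, Theorem 4.17]. Intersection properties of basic oracles were used in [LvO]. The new ingredient is Lemma 1, which gives one family of finite certificates that works for all of Nimue's choices at once.

Lemma 1(b) is a simple case of the classical principle, due to Trakhtenbrot and Chaitin, that paths through c.e. trees of bounded width are computable. Proposition 3 is in the spirit of van Oosten's analysis of Pitts's topology [vO]. Embedding a power set by means of a Turing antichain is standard for mass problems; see [T].

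## 2. Definitions

We work in ZFC. We identify sets with their characteristic functions, and we often identify oracles with their degrees.

An *oracle* is a function $g:\mathbb N\to\mathcal P(\mathcal P(\mathbb N))$. It is determined by its set of *challenges*, the pairs $(m,F)$ with $F\in g(m)$.

The game for a challenge $(m,F)$ over an oracle $g$ is played as follows. Arthur sees only $m$ and Merlin's earlier replies. Following a partial computable strategy, he either declares a number or queries some $n$. After a query, Nimue, who sees everything, chooses $G\in g(n)$, and Merlin replies with some $v\in G$. Arthur and Nimue win if Arthur declares an element of $F$ or Merlin cannot move. They lose in every other case, including infinite play.

An Arthur strategy *solves* $(m,F)$ over $g$ if Nimue has a strategy with which they win against all replies. We write $f\le g$ if one Arthur strategy solves every challenge of $f$ over $g$. The associated partial order is $\mathcal D$.

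A *basic* oracle is a constant one, which we identify with its value $\mathcal G\subseteq\mathcal P(\mathbb N)$. A partial function $f$ is identified with the oracle whose challenges are $(m,\{f(m)\})$ for $m\in\operatorname{dom}f$. The degree $\boldsymbol\omega$ is that of the basic oracle $\{\{0\},\{1\}\}$.

We use the following facts from [AM, Sections 2–3].

- $\mathcal D$ is a lattice. The join of two oracles lets Arthur query either one.
- $\boldsymbol\omega$ is the greatest degree below the top degree. An oracle is $\le\boldsymbol\omega$ if none of its challenges has $F=\varnothing$.
- For partial functions, $f\le g$ if and only if some $\varphi_e^g$ extends $f$. Here a query outside $\operatorname{dom}g$ causes divergence.

## 3. Finite certificates and the proof of Theorem C

Let $T_n$ be the finite set of functions $\theta:2^{\mathbb N}\to\{0,1\}$ that depend only on the first $n$ bits. These are sets of functions, so $T_n\subseteq T_{n+1}$. Put $T=\bigcup_nT_n$.

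Code each $\theta\in T$ by its truth table for the least possible $n$. From this code, compute an oracle program $e_\theta$ with
$$\varphi_{e_\theta}^X(0)=\theta(X)\qquad\text{for all }X.$$
For a binary string $\tau$ and a set $A$, put
$$T(\tau,i)=\{\theta\in T_{|\tau|}:\theta(\tau)=i\},\qquad T(A,i)=\{\theta\in T:\theta(A)=i\}.$$
If $\theta\in T(A,i)$, then $e_\theta$ is a legal reply to Nimue's move $H_i^A$.

Call $S\subseteq T$ **large** if there are a bit $i$ and two distinct strings $\tau,\tau'$ of the same length such that
$$T(\tau,i)\cup T(\tau',i)\subseteq S.$$
So a set is large exactly when it contains one of a computable list of finite sets.

**Lemma 1.**

(a) A large set meets every large set, and it meets every $T(A,j)$.

(b) If $S$ is not large and $T(A,i)\subseteq S$, then $\{\tau:T(\tau,i)\subseteq S\}$ is exactly the set of initial segments of $A$.

*Proof.* (a) Let $S$ be large, with witnesses $i,\tau,\tau'$, where the strings have length $n$. Let $\rho$ be any string of length at least $n$, and let $j$ be any bit. One of $\tau,\tau'$, say $\tau$, differs from $\rho{\restriction}n$. So some $\theta\in T_n$ satisfies $\theta(\tau)=i$ and $\theta(\rho{\restriction}n)=j$. Then $\theta\in S\cap T(\rho,j)$.

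Taking $\rho=A{\restriction}n$ shows that $S$ meets $T(A,j)$. Given two large sets, let $S$ be one whose witnesses are no longer than those of the other, and let $\rho,j$ be witnesses for the other.

(b) For each $n$ we have $T(A{\restriction}n,i)\subseteq T(A,i)\subseteq S$. A second string of length $n$ with this property would make $S$ large. ∎

Now let $\mathcal G$ be a basic oracle whose members all have the form $H_i^A$. Fix an Arthur strategy over $B\vee\mathcal G$ and a public input $m$. Answer the queries to $B$ using $B$, and consider only replies of the form $e_\theta$ to the queries to $\mathcal G$. Since $\mathcal G$ is basic, the argument of such a query is irrelevant. The strategy therefore induces a partial function
$$s:T^{<\mathbb N}\rightharpoonup\mathbb N\cup\{\mathsf{ask}\},$$
which gives Arthur's next declaration or query to $\mathcal G$. It is partial $B$-computable, uniformly in $m$.

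We call the elements of $T^{<\mathbb N}$ *positions*, and write $\varepsilon$ for the empty position. For a set $W$ of positions, put $W[p]=\{\theta:p\theta\in W\}$.

Let $\mathcal L$ be an upward closed family of subsets of $T$, any two of which meet. For $u\in\mathbb N$, let $W_u$ be the least set of positions closed under these rules:

- if $s(p)=u$, then $p\in W_u$;
- if $s(p)=\mathsf{ask}$ and $W_u[p]\in\mathcal L$, then $p\in W_u$.

The rules are monotone, so $W_u$ is generated by iterating them through the ordinals.

**Lemma 2.**

(a) The sets $W_u$ are pairwise disjoint.

(b) Suppose the Arthur strategy solves $(m,\{u\})$ and $\varepsilon\notin W_u$. Then there are a position $p$ and a move $H_i^A\in\mathcal G$ such that
$$T(A,i)\subseteq W_u[p]\qquad\text{and}\qquad W_u[p]\notin\mathcal L.$$

*Proof.* (a) Suppose $u\ne v$ and $W_u\cap W_v\ne\varnothing$. Choose $p$ in the intersection that enters $W_u$ at the least possible stage. Since $s(p)$ cannot equal both $u$ and $v$, we have $s(p)=\mathsf{ask}$.

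The set of $\theta$ such that $p\theta$ entered $W_u$ before $p$ belongs to $\mathcal L$. So does $W_v[p]$. A common element $\theta$ gives $p\theta\in W_u\cap W_v$, contradicting the choice of $p$.

(b) Suppose there are no such $p$ and $H_i^A$, and fix a winning strategy for Nimue. Starting from $\varepsilon$, we build a play that follows her strategy and stays outside $W_u$.

Suppose the play has reached $p\notin W_u$. Since her strategy wins, $s(p)$ is defined and equals $u$ or $\mathsf{ask}$. The first rule excludes $u$. The second rule then gives $W_u[p]\notin\mathcal L$. Nimue now plays some $H_i^A\in\mathcal G$. By our supposition, there is $\theta\in T(A,i)\setminus W_u[p]$. Merlin replies $e_\theta$, and the play reaches $p\theta\notin W_u$.

This play is infinite, which contradicts the choice of Nimue's strategy. ∎

**Proof of Theorem C.** (1) Suppose $A\in\mathcal A$ and $A\le_TB$. To send the bit $i$, Nimue plays $H_i^A$. Arthur uses $B$ to run Merlin's reply with oracle $A$, and recovers $i$. So the join is $\ge\boldsymbol\omega$. It is $\le\boldsymbol\omega$ because every $H_i^A$ is nonempty.

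(2) Suppose $B$ computes no member of $\mathcal A$. Fix a strategy reducing a partial function $f$ to $B\vee\mathsf C(\mathcal A)$. Let $\mathcal L$ be the family of large sets, which is permitted by Lemma 1(a). Write $W_{m,u}$ for the sets obtained from the input $m$.

Each application of a rule needs only finitely many previously generated positions, and the possible applications can be enumerated using $B$. Hence the sets $W_{m,u}$ are uniformly $B$-c.e.

Let $m\in\operatorname{dom}f$ and $u=f(m)$. We claim that $\varepsilon\in W_{m,u}$. If not, Lemma 2(b) gives a $B$-c.e. set $S=W_{m,u}[p]$ that is not large and contains $T(A,i)$ for some $A\in\mathcal A$. By Lemma 1(b), the set of initial segments of $A$ is $B$-c.e. Thus $A\le_TB$, a contradiction.

By Lemma 2(a), for each $m$ there is at most one $u$ with $\varepsilon\in W_{m,u}$. Searching for this $u$ defines a partial $B$-computable extension of $f$. Finally, $\boldsymbol\omega$ computes every set, so the join is not $\boldsymbol\omega$. ∎

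To turn meets into joins in Theorem A(1), we need a variant in which Nimue has one additional move.

**Proposition 3.** If no member of $\mathcal A$ is $\Delta^1_1(B)$, then
$$\boldsymbol\omega\not\le B\vee\bigl(\mathsf C(\mathcal A)\cup\{H_0^B\}\bigr).$$

*Proof.* Suppose one strategy solves both $(0,\{0\})$ and $(0,\{1\})$. Let $\mathcal L$ consist of the sets that are large or contain $T(B,0)$. Any two members meet, by Lemma 1(a) and because $T(B,0)\ne\varnothing$.

Closure under the two rules is a condition arithmetical in $B$. A position lies in $W_u$ exactly when it lies in every set closed under the rules. So $W_u$ is $\Pi^1_1(B)$.

By Lemma 2(a), $\varepsilon\notin W_u$ for some $u\in\{0,1\}$. Lemma 2(b) then gives a $\Pi^1_1(B)$ set $S\notin\mathcal L$ that contains $T(A,i)$ for one of Nimue's moves $H_i^A$. This move is not $H_0^B$, by the definition of $\mathcal L$. Hence $A\in\mathcal A$.

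By Lemma 1(b), the set of initial segments of $A$ is $\Pi^1_1(B)$. This class is closed under number quantifiers, so both $A$ and its complement are $\Pi^1_1(B)$. This contradicts the hypothesis. ∎

## 4. Proof of Theorem B

For $\mathcal A,\mathcal B\subseteq2^{\mathbb N}$, write $\mathcal A\le_w\mathcal B$ (Muchnik reducibility) if every member of $\mathcal B$ computes a member of $\mathcal A$. Write $\mathcal A\le_s\mathcal B$ (Medvedev reducibility) if a single Turing functional maps $\mathcal B$ into $\mathcal A$.

**Proposition 4.** For all $\mathcal A,\mathcal B\subseteq2^{\mathbb N}$,
$$\mathcal A\le_s\mathcal B\ \Longrightarrow\ \mathsf C(\mathcal B)\le\mathsf C(\mathcal A)\ \Longrightarrow\ \mathcal A\le_w\mathcal B.$$

*Proof.* Let the functional $\Gamma$ map $\mathcal B$ into $\mathcal A$. Given the target $H_i^B$ with $B\in\mathcal B$, Nimue plays $H_i^{\Gamma(B)}$. Arthur takes Merlin's program and replaces each oracle call by a call to $\Gamma$. This operation does not depend on $B$, and its result lies in $H_i^B$. This proves the first implication.

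For the second, let $B\in\mathcal B$. Theorem C(1) gives
$$\boldsymbol\omega=B\vee\mathsf C(\mathcal B)\le B\vee\mathsf C(\mathcal A).$$
By Theorem C(2), $B$ computes a member of $\mathcal A$. ∎

Recall that $E\le_eF$ if there is a c.e. set $V$ of pairs $(n,D)$, with $D$ finite, such that
$$n\in E\iff\exists D\subseteq F\ \ (n,D)\in V.$$
The Turing degrees sit inside the enumeration degrees via $A\mapsto A\oplus\overline A$. Selman's theorem [S] states that $E\le_eF$ if and only if $E$ is c.e. in every set in which $F$ is c.e.

**Proof of Theorem B.** Put
$$\operatorname{Enum}(E)=\bigl\{X:E=\{n:\exists t\ \langle n,t\rangle\in X\}\bigr\}.$$
A set $Y$ computes a member of $\operatorname{Enum}(E)$ exactly when $E$ is c.e. in $Y$. By Selman's theorem, $\operatorname{Enum}(E)\le_w\operatorname{Enum}(F)$ therefore implies $E\le_eF$.

Conversely, if $V$ witnesses $E\le_eF$, then applying $V$ stage by stage to an enumeration of $F$ shows that $\operatorname{Enum}(E)\le_s\operatorname{Enum}(F)$. Proposition 4 now gives
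$$E\le_eF\iff\mathsf C(\operatorname{Enum}(F))\le\mathsf C(\operatorname{Enum}(E)).$$

The sets $\operatorname{Enum}(A\oplus\overline A)$ and $\{A\}$ are Medvedev equivalent. So this embedding sends $A\oplus\overline A$ to $\operatorname{coT}(A)$, as required.

For the Muchnik lattice, let $\mathcal A^\uparrow$ be the Turing upward closure of $\mathcal A$. It is Muchnik equivalent to $\mathcal A$. If $\mathcal A\le_w\mathcal B$, then $\mathcal B^\uparrow\subseteq\mathcal A^\uparrow$, so $\mathcal A^\uparrow\le_s\mathcal B^\uparrow$. By Proposition 4, $\mathcal A\mapsto\mathsf C(\mathcal A^\uparrow)$ induces an order-reversing embedding. ∎

## 5. Proof of Theorem A

We first embed $\mathcal D$ in reverse into the power set of a set of size continuum. We then embed that power set into the basic degrees.

Let $\mathcal H$ be the set of oracles with at most countably many challenges. It has cardinality $2^{\aleph_0}$. For $g\in\mathcal D$, put
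$$N(g)=\{h\in\mathcal H:h\not\le g\}.$$

**Lemma 5.** We have $f\le g\iff N(g)\subseteq N(f)$, and $N(f\wedge g)=N(f)\cup N(g)$.

*Proof.* The forward implication is transitivity. The equation is the defining property of a meet.

Suppose $f\not\le g$. For each of the countably many Arthur strategies, choose a challenge of $f$ that it does not solve over $g$. Let $h\in\mathcal H$ have exactly the chosen challenges. Then $h\not\le g$ by construction. Also $h\le f$, because every challenge of $h$ is a challenge of $f$. So $h\in N(g)\setminus N(f)$. ∎

We use three classical facts about category [Ke, 8.41, 19.1, 21.6].

- Coanalytic sets have the Baire property.
- A subset of $2^{\mathbb N}\times2^{\mathbb N}$ with the Baire property and countable vertical sections is meager (Kuratowski–Ulam).
- If $R\subseteq2^{\mathbb N}\times2^{\mathbb N}$ is meager, there is a nonempty perfect set $P$ with $(X,Y)\notin R$ for all distinct $X,Y\in P$ (Mycielski).

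**Proof of A(1).** The relation $Y\in\Delta^1_1(X)$ is coanalytic and has countable vertical sections. By the facts above, there is a family $(Z_h)_{h\in\mathcal H}$ with $Z_k\notin\Delta^1_1(Z_h)$ whenever $k\ne h$. For $\mathcal X\subseteq\mathcal H$, define the basic oracle
$$\mathsf D(\mathcal X)=\{H_0^{Z_h}:h\in\mathcal H\}\cup\{H_1^{Z_h}:h\in\mathcal X\}.$$

If $\mathcal X\subseteq\mathcal Y$, then $\mathsf D(\mathcal X)\subseteq\mathsf D(\mathcal Y)$, so $\mathsf D(\mathcal X)\le\mathsf D(\mathcal Y)$.

Suppose instead that $h\in\mathcal X\setminus\mathcal Y$. Then $\mathsf D(\mathcal X)$ contains both $H_0^{Z_h}$ and $H_1^{Z_h}$, so $\boldsymbol\omega\le Z_h\vee\mathsf D(\mathcal X)$. On the other hand,
$$\mathsf D(\mathcal Y)\subseteq\mathsf C(\{Z_k:k\ne h\})\cup\{H_0^{Z_h}\}.$$
Proposition 3 gives $\boldsymbol\omega\not\le Z_h\vee\mathsf D(\mathcal Y)$. Hence $\mathsf D(\mathcal X)\not\le\mathsf D(\mathcal Y)$, and $\mathsf D$ is an order embedding of $\mathcal P(\mathcal H)$.

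Next we show that
$$\mathsf D(\mathcal X\cup\mathcal Y)=\mathsf D(\mathcal X)\vee\mathsf D(\mathcal Y)$$
as degrees. Only $\le$ needs proof. Arthur queries each of the two oracles once. He declares a program that runs both replies on its own oracle and adds the results. Nimue plays as follows.

- For the target $H_0^{Z_h}$, she plays $H_0^{Z_h}$ twice.
- For the target $H_1^{Z_h}$, we have $h\in\mathcal X\cup\mathcal Y$. She plays $H_1^{Z_h}$ in one oracle where it is available, and $H_0^{Z_h}$ in the other.

In both cases the declared program lies in the target.

By Lemma 5, $\Psi(g)=\mathsf D(N(g))$ has the required properties. ∎

**Proof of A(2).** Let $B<_TA$ represent $\mathbf b<\mathbf a$.

The set $\{X:A\le_TB\oplus X\}$ is meager. Otherwise, one functional would compute $A$ from $B\oplus X$ for a set of $X$ dense in some cylinder. Every halting computation of that functional in the cylinder would then be correct, and $B$ could compute $A$ by searching for such computations.

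It follows that the relation
$$\{(X,Y):Y\le_TB\oplus X\ \text{ or }\ A\le_TB\oplus X\}$$
is meager. Mycielski's theorem gives sets $U_h=B\oplus X_h$, for $h\in\mathcal H$, such that $U_h$ computes neither $A$ nor any $U_k$ with $k\ne h$. For $\mathcal X\subseteq\mathcal H$, put
$$\mathcal A_{\mathcal X}=\{B\oplus A\}\cup\{U_h:h\in\mathcal X\}.$$
We have $\{B\}\le_s\mathcal A_{\mathcal X}\le_s\{A\}$. By Proposition 4,
$$\operatorname{coT}(\mathbf a)\le\mathsf C(\mathcal A_{\mathcal X})\le\operatorname{coT}(\mathbf b).$$

If $\mathcal X\subseteq\mathcal Y$, then $\mathsf C(\mathcal A_{\mathcal X})\le\mathsf C(\mathcal A_{\mathcal Y})$. Conversely, suppose this reduction holds and $h\in\mathcal X$. By Proposition 4, $U_h$ computes a member of $\mathcal A_{\mathcal Y}$. That member can only be $U_h$, so $h\in\mathcal Y$.

By Lemma 5, $g\mapsto\mathsf C(\mathcal A_{N(g)})$ is the required embedding. ∎

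**Proof of A(3).** The map $g\mapsto\mathcal H\setminus N(g)$ embeds $\mathcal D$ in $\mathcal P(\mathcal H)$, and $\mathsf D$ embeds $\mathcal P(\mathcal H)$ in $\mathcal D$. Finally, $\mathcal P(\mathcal H)\cong\mathcal P(\mathbb R)$. ∎

Every partial order embeds in its own power set by taking principal lower sets. So every partial order of size at most $2^{\aleph_0}$ embeds in the basic degrees. This size bound is sharp, because the ordinal $(2^{\aleph_0})^+$ does not embed in $\mathcal P(\mathbb R)$.

## 6. Proof of Theorem D

For a partial function $g$, let $H_i^g=\{e:\varphi_e^g(0){\downarrow}=i\}$, and let $\operatorname{coT}_1(g)$ be the degree of $\{H_0^g,H_1^g\}$. Substituting a reduction for the oracle calls shows that $f\le g$ implies $\operatorname{coT}_1(g)\le\operatorname{coT}_1(f)$ [AM, Remark 5.10].

The idea is to protect $g$ with passwords that Nimue can supply in encoded form.

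Suppose $g$ has no partial computable extension. Let $Y$ be its graph, regarded as an ordinary Turing oracle. Then $g$ and
$$d(x)=\varphi_x^g(0)$$
are partial $Y$-computable.

Choose $K:\mathbb N\to\{0,1\}$ whose graph has no infinite $Y$-c.e. subset. Such a $K$ exists, because each of the countably many infinite $Y$-c.e. sets excludes only a nowhere dense set of functions. Define
$$f(\langle x,y\rangle)=
\begin{cases}
d(x)&\text{if }d(x){\downarrow}\text{ and }d(y){\downarrow}=K(x),\\
\text{undefined}&\text{otherwise.}
\end{cases}$$
The function $\langle x,y\rangle\mapsto d(x)$ extends $f$. Hence $f\le g$, and so $\operatorname{coT}_1(g)\le\operatorname{coT}_1(f)$.

**Claim 1: $\operatorname{coT}_1(f)\le\operatorname{coT}_1(g)$.** Let the target be $H_i^f$. Arthur makes two queries. Nimue first plays $H_i^g$, and Merlin replies with some $x$. She then plays $H_{K(x)}^g$, and Merlin replies with some $y$. Now $f(\langle x,y\rangle)=i$. Arthur declares the program that queries its oracle at $\langle x,y\rangle$ and returns the answer. This program lies in $H_i^f$.

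**Claim 2: $g\not\le f$.** Suppose $\varphi_e^f$ extends $g$. Let $Q$ be the set of all queries made in the computations $\varphi_e^f(n)$ for $n\in\operatorname{dom}g$. These computations halt, so $Q\subseteq\operatorname{dom}f$.

The set $Q$ is $Y$-c.e.: enumerate $\operatorname{dom}g$ and simulate the computations, answering each query $\langle x,y\rangle$ with $d(x)$. Therefore
$$\{(x,d(y)):\langle x,y\rangle\in Q\}$$
is a $Y$-c.e. subset of the graph of $K$, and so it is finite.

Thus only finitely many first coordinates $x$ occur in $Q$. The answer to a query in $Q$ depends only on its first coordinate, so a finite table answers all of them. Running program $e$ with this table gives a partial computable extension of $g$, a contradiction.

Hence $f<g$ and $\operatorname{coT}_1(f)=\operatorname{coT}_1(g)$. ∎

## 7. Limits of the results

**Theorem C needs a total oracle $B$.** Apply Theorem D with $g$ a noncomputable set $A$. The resulting $f$ decodes $\operatorname{coT}_1(f)=\operatorname{coT}(A)$. So $f\vee\operatorname{coT}(A)=\boldsymbol\omega$, although $A\not\le f$.

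**No order-reversing embedding of $\mathcal D$ into itself is onto.** The top degree is not the join of two smaller degrees, since both would be $\le\boldsymbol\omega$. It therefore suffices to find two nonzero degrees with meet $\mathbf0$.

For $X\in2^{\mathbb N}$, define partial functions on its initial segments by
$$f(X{\restriction}2n)=X(2n),\qquad g(X{\restriction}(2n+1))=X(2n+1).$$
Each partial computable function extends $f$ or $g$ for only a nowhere dense set of $X$. So we can choose $X$ with both degrees nonzero.

By [AM, Proposition 3.8], $f\wedge g$ is the problem of answering either one of a given $f$-query and a given $g$-query, and indicating which. The two queries are initial segments of $X$ of different lengths. The longer contains the answer to the shorter, so $f\wedge g=\mathbf0$.

**An open question.** I do not know whether some order-reversing embedding of all of $\mathcal D$ agrees with $\operatorname{coT}$ on the Turing degrees. By Theorem D, no such embedding agrees with $\operatorname{coT}_1$ on the partial functions.
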